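\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\xra}[1]{\xrightarrow{#1}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\im}{\operatorname{im}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
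\newtheorem{prop}[equation]{Proposition}
\newtheorem{assumptions}[equation]{Assumptions}
\newtheorem{ex}[equation]{Example}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Intersection multiplicities over simple singularities]{On the positivity of intersection multiplicities over simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a local hypersurface, the alternating sum that defines Serre's intersection multiplicity need not terminate. When Hochster's $\theta$ invariant vanishes, its partial sums eventually oscillate between two values.

We show that over a simple (ADE) singularity of even dimension, a canonical rational number lies between these two values, and that this number has all three of Serre's properties, including strict positivity. This extends Mumford's intersection theory on rational double points to every even dimension. We also prove Serre's positivity conjecture for pairs of modules of finite projective dimension over simple singularities of any dimension, and non-negativity over odd-dimensional suspensions of all reduced plane curves. Over a simple singularity of dimension at least two, Serre's conjectures hold with only one of the modules of finite projective dimension precisely when $\theta$ vanishes identically.
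\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All modules in this paper are finitely generated. Let $R$ be a Noetherian local ring and let $M$ and $N$ be non-zero $R$-modules such that $M \otimes_R N$ has finite length. If one of them has finite projective dimension, their {\em intersection multiplicity} is the integer
$$
\chi^R(M,N) = \sum_{i \geq 0} (-1)^i \len \Tor_i^R(M,N).
$$
Serre's conjectures are the following three assertions.
\begin{enumerate}
\item[(S1)] $\dim M + \dim N \leq \dim R$.
\item[(S2)] If $\dim M + \dim N < \dim R$, then $\chi^R(M,N) = 0$.
\item[(S3)] If $\dim M + \dim N = \dim R$, then $\chi^R(M,N) > 0$.
\end{enumerate}

For regular rings they are now theorems. Serre \cite{Serre} proved (S1) in general, and proved (S2) and (S3) in the equicharacteristic and unramified cases. The remaining case of (S2) is due to Roberts \cite{Roberts} and Gillet-Soul\'e \cite{GS}, and that of (S3) was settled recently \cite{OpenAI, MaPos}.

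For singular rings, Peskine and Szpiro \cite{PS} proved all three in the graded setting. On the other hand, Dutta, Hochster and McLaughlin \cite{DHM} found a negative intersection multiplicity over the three-dimensional ordinary double point, with one module of finite projective dimension. Further counterexamples have been given by Ma \cite{MaPS} and KC \cite{KC}. If $R$ is a hypersurface in a power series ring over a field, then (S1) holds by a theorem of Hochster \cite{Hochster}, and (S2) holds when both modules have finite projective dimension \cite{Roberts, GS}. This leaves (S3). KC \cite[Question 4.5]{KC} asks whether it can fail, for two modules of finite projective dimension, over a complete intersection or an isolated singularity.

We prove (S3) for the simple singularities. Let $k$ be an algebraically closed field whose characteristic is not $2$, $3$ or $5$, let $n \geq 1$, and let $g \in (x,y)^2 \subset k[x,y]$ be a square-free polynomial. Set
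\begin{equation} \label{ER}
R = k[[x,y,z_2, \dots, z_n]]/(g(x,y) + z_2^2 + \cdots + z_n^2),
\end{equation}
an isolated hypersurface singularity of dimension $n$. It is a {\em simple singularity} if $g$ is one of
$$
\begin{gathered}
A_r: x^2 + y^{r+1} \ (r \geq 1), \qquad D_r: x^2y + y^{r-1} \ (r \geq 4), \\
E_6: x^3 + y^4, \qquad E_7: x^3 + xy^3, \qquad E_8: x^3 + y^5.
\end{gathered}
$$

\begin{thm} \label{introthm}
Let $R$ be a simple singularity of dimension $n$, and let $M$ and $N$ be non-zero $R$-modules such that $M \otimes_R N$ has finite length.
\begin{enumerate}
\item If $M$ and $N$ have finite projective dimension, then {\rm (S1)}, {\rm (S2)} and {\rm (S3)} hold.
\item If $n$ is even, it is enough that one of $M$ and $N$ have finite projective dimension.
\end{enumerate}
\end{thm}

The modules are not assumed to be graded or Cohen-Macaulay.

In even dimension, the hypothesis on projective dimension can be removed altogether. Over a hypersurface, $\Tor^R_i(M,N)$ is two-periodic for large $i$, and Hochster's invariant is
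$$
\theta^R(M,N) = \len \Tor^R_{2j}(M,N) - \len \Tor^R_{2j+1}(M,N), \qquad j \gg 0.
$$
Dao \cite{Dao} conjectured that $\theta^R$ vanishes for isolated singularities of even dimension; see the work of Buchweitz-van Straten \cite{BvS} and Walker \cite{Walker}. When $\theta^R(M,N) = 0$, the partial sums
$$
s_j(M,N) = \sum_{i \leq j} (-1)^i \len \Tor_i^R(M,N)
$$
eventually alternate between two integers. Neither of these is additive on exact sequences. We show that an additive and positive multiplicity lies between them.

Suppose $R$ is simple of even dimension. The indecomposable objects $X_1, \dots, X_r$ of the singularity category of $R$ are indexed by the vertices of its Dynkin diagram. Let $C$ be the Cartan matrix of this diagram. For a module or bounded complex $M$, let $\mu(M) \in \N^r$ record the multiplicities of the $X_i$ in the image of $M$ in the singularity category. Write $N^* = \RHom_R(N,R)$.

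\begin{thm} \label{introthm2}
Let $R$ be a simple singularity of even dimension $n$. For any $R$-modules $M$ and $N$ such that $M \otimes_R N$ has finite length, set
\begin{equation} \label{Eformula}
\lambda(M,N) = s_n(M,N) - \mu(M)^{\mathrm{T}} \, C^{-1} \mu(N^*) \in \Q.
\end{equation}
\begin{enumerate}
\item $\lambda$ is symmetric and is additive on short exact sequences in each variable. It equals $\chi^R$ if either module has finite projective dimension.
\item $s_{n+1}(M,N) \leq \lambda(M,N) \leq s_n(M,N)$.
\item For all non-zero $M$ and $N$, the assertions {\rm (S1)}, {\rm (S2)} and {\rm (S3)} hold with $\lambda$ in place of $\chi^R$.
\end{enumerate}
\end{thm}

For $n = 2$, every Weil divisor on $\Spec R$ has a multiple that is Cartier, and so $\lambda$ is Mumford's rational intersection number \cite{Mumford}.

\begin{ex}
Let $R = k[[u_1, \dots, u_m, v_1, \dots, v_m, w]]/(\sum_i u_iv_i + w^{r+1})$, which has type $A_r$ and dimension $2m$. Let $M = R/(u_1, \dots, u_m, w)$ and $N = R/(v_1, \dots, v_m, w)$. The module $R/(u_1, \dots, u_m)$ has finite projective dimension, is an iterated extension of $r+1$ copies of $M$, and has intersection multiplicity $1$ with $N$. Hence $\lambda(M,N) = \frac{1}{r+1}$.
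\end{ex}

The ring used by Dutta, Hochster and McLaughlin is the simple singularity of type $A_1$ and dimension three. Among simple singularities, $\theta$ detects exactly when examples like theirs exist:

\begin{cor} \label{introcor}
For a simple singularity $R$ of dimension $n \geq 2$, the following are equivalent.
\begin{enumerate}
\item {\rm (S1)}, {\rm (S2)} and {\rm (S3)} hold whenever one of the two modules has finite projective dimension.
\item $\theta^R$ is identically zero.
\item Either $n$ is even, or $R$ has type $A_{2r}$, $E_6$ or $E_8$.
\end{enumerate}
\end{cor}

Part of the argument does not need finite representation type.

\begin{thm} \label{introthm3}
Let $R$ be as in \eqref{ER}, with $n$ odd and $g$ any square-free polynomial. If $M$ and $N$ have finite projective dimension and $M \otimes_R N$ has finite length, then $\chi^R(M,N) \geq 0$.
\end{thm}

These results fall short of deciding KC's question, and we make no claim about general hypersurfaces. In the setting of Theorem \ref{introthm3} we do not obtain strict positivity unless $g$ is simple; see Remark \ref{remgap}. All of the statements above are deduced from Theorem \ref{MainThm}.

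\section{Overview}

The proof combines an argument of Serre with an analogue of one of Mumford. We describe each in turn.

\subsection{The Cohen-Macaulay case}
Write $R = Q/f$ with $Q$ a power series ring, and suppose $M$ and $N$ are Cohen-Macaulay modules with $\dim M + \dim N = n = \dim R$ whose supports meet only at the closed point. If $R$ were regular, the higher Tor modules would vanish and positivity would follow. This observation is due to Serre. In general, only $\Tor_0^Q(M,N)$ and $\Tor_1^Q(M,N)$ are non-zero, and they have the same length. It follows that the even partial sums $s_j(M,N)$ all equal $\len(M \otimes_R N)$ and that the odd ones are non-negative. So a multiplicity is positive provided it lies above the odd partial sums by a definite fraction of the gap between odd and even.

A given closed set need not carry a Cohen-Macaulay module of full dimension. In characteristic $p$, iterated Frobenius push-forwards serve as a substitute, as in the theory of lim Cohen-Macaulay sequences of Bhatt, Hochster and Ma \cite{BHM}. For this to work, the fraction just mentioned must not depend on the modules.

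\subsection{Mumford's argument}
On a normal surface, Mumford corrects the intersection number of strict transforms by a term involving the inverse of the intersection matrix of the exceptional curves. Positivity holds because all entries of this inverse have the same sign. We use no resolution of singularities. The corresponding structure is found in the singularity category, according to the following table.

\begin{center}
{\small
\begin{tabular}{| p{2.1in} | p{2.4in} |}
\hline
Rational double point & Simple singularity of even dimension \\
\hline \hline
a multiple of a Weil divisor is Cartier & a multiple of the class of a module is the class of a perfect complex with the same support \\
\hline
exceptional curves & indecomposable objects of the singularity category \\
\hline
intersection matrix & Auslander-Reiten triangles \\
\hline
anti-nef exceptional divisors are effective & subadditive functions are non-negative \\
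\hline
curves are Cohen-Macaulay & Frobenius push-forwards are asymptotically Cohen-Macaulay \\
\hline
\end{tabular}
}
\end{center}

\subsection{The plan of the proof}
In Section \ref{sec:lambda} we define $\lambda(M,N)$, over any isolated hypersurface singularity, for modules whose classes in the Grothendieck group of the singularity category are torsion.

In Section \ref{sec:trunc} we show that, for fixed $N$ and large $j$, the difference
$$
\varphi(M) = s_{2j}(M,N) - \lambda(M,N)
$$
depends only on the image of $M$ in the singularity category, and is subadditive on exact triangles. Moreover, $\varphi(M[1]) = \lambda(M,N) - s_{2j+1}(M,N)$. The inequalities we need thus become statements about an abstract triangulated category.

In Section \ref{sec:sub} we use Kn\"orrer periodicity to move these statements to dimension one or two, and we prove them there. Section \ref{sec:frob} contains the Frobenius argument, and Section \ref{sec:zero} the passage to characteristic zero.

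\section{A rational intersection multiplicity} \label{sec:lambda}

In this section and the next, $Q = k[[x_0, \dots, x_n]]$ with $n \geq 1$, and $R = Q/f$ is any hypersurface that is regular away from its maximal ideal $\fm$.

\subsection{The singularity category}
For a Noetherian local ring $B$, let $\sD(B)$ be the derived category of complexes with finitely generated total homology, let $\sP(B)$ be the subcategory of perfect complexes, and let $\sS(B) = \sD(B)/\sP(B)$ be the {\em singularity category}. For a non-empty closed subset $Z \subseteq \Spec B$, a subscript $Z$ indicates the full subcategory of complexes whose homology is supported in $Z$. We omit $B$ from the notation when $B = R$. Complexes are indexed homologically, so $H_i(X[1]) = H_{i-1}(X)$.

If $B$ is Gorenstein, then $\sS(B)$ is equivalent to the stable category of maximal Cohen-Macaulay (MCM) modules \cite{Buchweitz}. In particular, $\End_{\sS(B)}(X)$ has finite length if $X$ is perfect on the punctured spectrum. If $B$ is a hypersurface, then $X[2] \cong X$ in $\sS(B)$ for all $X$ \cite{Eisenbud}.

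Write $G_0(Z) = K_0(\sD_Z)$ for the Grothendieck group of $R$-modules supported in $Z$. We have $K_0(\sS) = G_0(R)/\Z[R]$.

The first part of the following Lemma is in \cite{Orlov}. The use of Thomason's results to produce perfect complexes with prescribed support follows Roberts and Srinivas \cite{RS}.

\begin{lem} \label{lemsupp}
\begin{enumerate}
\item For any $B$ and $Z$, the functor $\sD_Z(B)/\sP_Z(B) \to \sS(B)$ is fully faithful.
\item For $B = R$, its essential image contains every object whose class in $K_0(\sS)$ is zero, and the sequence
$$
K_0(\sP_Z) \to G_0(Z) \to K_0(\sS)
$$
is exact.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), it suffices by Verdier's criterion to show that a morphism $P \to X$, with $P$ perfect and $X \in \sD_Z(B)$, factors through an object of $\sP_Z(B)$. Say $Z = V(a_1, \dots, a_s)$. The module $\Hom(P,X)$ is finitely generated and supported in $Z$. The morphism is therefore killed by some power $a_1^t$, and so it factors through the cone of $a_1^t: P \to P$. Now repeat with $a_2, \dots, a_s$.

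For (2), let $X \in \sD$ and choose a system of parameters that annihilates $\End_\sS(X)$. The tensor product of $X$ with the Koszul complex on these parameters lies in $\sD_Z$, and in $\sS$ it is a direct sum of shifts of $X$. So the essential image of $\sD_Z/\sP_Z$ is a dense triangulated subcategory of $\sS$. By Thomason's Theorem \cite[\S 2]{Thomason}, the Grothendieck group of a dense subcategory injects into $K_0(\sS)$, and an object belongs to the subcategory if and only if its class lies in the image of this injection. Combining this with the exact sequence $K_0(\sP_Z) \to K_0(\sD_Z) \to K_0(\sD_Z/\sP_Z)$ proves (2).
\end{proof}

We will use part (1) in the following form. If two objects of $\sD_Z(B)$ are isomorphic in $\sS(B)$, then they are joined by a roof of morphisms in $\sD_Z(B)$ whose cones are perfect.

\begin{defn}
A module or complex is {\em stably torsion} if its class in $K_0(\sS)$ has finite order. Write $\sS^\circ \subseteq \sS$ for the full triangulated subcategory of stably torsion objects, and $G^\circ(Z)$ for the kernel of $G_0(Z)_\Q \to K_0(\sS)_\Q$.
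\end{defn}

Every module of finite projective dimension is stably torsion.

For $X, N \in \sD$ and $i \gg 0$, the module $\Tor_i^R(X,N)$ has finite length, is two-periodic in $i$, and depends only on the images of $X$ and $N$ in $\sS$. Since $\theta^R$ is biadditive \cite{Hochster}, it defines a pairing on $K_0(\sS)$. Hence
\begin{equation} \label{Etheta0}
\theta^R(X,N) = 0 \quad \text{if $X$ or $N$ is stably torsion.}
\end{equation}

For modules $M$ and $N$ we have the change of rings sequence
\begin{equation} \label{ELES}
\cdots \to \Tor_i^Q(M,N) \to \Tor_i^R(M,N) \to \Tor_{i-2}^R(M,N) \to \Tor_{i-1}^Q(M,N) \to \cdots.
\end{equation}
If $M \otimes_R N$ has finite length, it yields Hochster's formula $\theta^R(M,N) = \chi^Q(M,N)$. Serre's theorem for $Q$ then gives, for non-zero $M$ and $N$,
\begin{equation} \label{EHochster}
\theta^R(M,N) = 0 \iff \dim M + \dim N \leq n.
\end{equation}

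\subsection{The pairing $\lambda$}
Let $Y$ and $Z$ be closed subsets of $\Spec R$ with $Y \cap Z = \{\fm\}$. The Euler characteristic of the derived tensor product defines pairings
$$
\chi: G_0(Y) \times K_0(\sP_Z) \to \Z \qquad \text{and} \qquad \chi: K_0(\sP_Y) \times G_0(Z) \to \Z,
$$
and these agree on $K_0(\sP_Y) \times K_0(\sP_Z)$. By Lemma \ref{lemsupp}, classes $\alpha \in G^\circ(Y)$ and $\beta \in G^\circ(Z)$ lift to classes $\tilde\alpha \in K_0(\sP_Y)_\Q$ and $\tilde\beta \in K_0(\sP_Z)_\Q$. We have
$$
\chi(\alpha, \tilde\beta) = \chi(\tilde\alpha, \tilde\beta) = \chi(\tilde\alpha, \beta),
$$
and so this number does not depend on either lift.

\begin{defn} \label{deflambda}
Define $\lambda: G^\circ(Y) \times G^\circ(Z) \to \Q$ by $\lambda(\alpha, \beta) = \chi(\alpha, \tilde\beta)$. For stably torsion $X \in \sD_Y$ and $N \in \sD_Z$, set $\lambda(X,N) = \lambda([X],[N])$.
\end{defn}

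We will see in Proposition \ref{propeven} that this agrees with \eqref{Eformula}.

\begin{prop} \label{proplambda}
\begin{enumerate}
\item The pairing $\lambda$ is bilinear and symmetric. It is compatible with enlarging $Y$ and $Z$, so long as they continue to meet only at $\fm$.
\item If $X$ and $N$ are stably torsion and one of them is perfect, then $\lambda(X,N) = \chi^R(X,N)$.
\item If $\dim Y + \dim Z < n$, then $\lambda = 0$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) are immediate from the definition. The theorem of Roberts \cite{Roberts} and Gillet-Soul\'e \cite{GS} states that, over a local complete intersection, $\chi(P \otimes P') = 0$ for perfect complexes $P$ and $P'$ whose supports meet only at the closed point and have dimensions adding up to less than the dimension of the ring. Since $\lambda(\alpha, \beta) = \chi(\tilde\alpha, \tilde\beta)$, this gives (3).
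\end{proof}

\section{Truncated Euler characteristics} \label{sec:trunc}

We now compare $\lambda$ with the partial sums $s_j$. Inequalities for partial Euler characteristics over regular rings go back to Serre \cite{Serre} and Lichtenbaum \cite{Lichtenbaum}.

Fix $Y$ and $Z$ with $Y \cap Z = \{\fm\}$, and fix a stably torsion module $N$ supported in $Z$. For $X \in \sD_Y$, every $\Tor_i^R(X,N)$ has finite length and these modules vanish for $i \ll 0$. So $s_j(X,N)$ is defined. By \eqref{Etheta0}, the numbers
$$
s_+(X,N) = s_{2j}(X,N) \qquad \text{and} \qquad s_-(X,N) = s_{2j+1}(X,N)
$$
are independent of $j$ for $j \gg 0$. Note that $s_+(X[1],N) = -s_-(X,N)$.

If $M$ is a module, then $\Tor_i^Q(M,N) = 0$ for $i > n+1$. By \eqref{ELES} and \eqref{Etheta0}, the length of $\Tor_i^R(M,N)$ is then constant for $i \geq n+1$. Thus
\begin{equation} \label{Estable}
s_j(M,N) = s_{j+2}(M,N) \quad \text{for all $j \geq n$.}
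\end{equation}

\subsection{Passing to the singularity category}

\begin{defn}
A {\em subadditive function} on a triangulated category is a $\Q$-valued function $\varphi$ on isomorphism classes of objects such that $\varphi(X \oplus X') = \varphi(X) + \varphi(X')$, and such that
$$
\varphi(X) \leq \varphi(X') + \varphi(X'')
$$
for every exact triangle $X' \to X \to X'' \to X'[1]$.
\end{defn}

No condition is imposed on the sign of $\varphi$ or on its behavior under the shift.

\begin{prop} \label{propphi}
There is a subadditive function $\varphi = \varphi_{Y,N}$ on $\sS^\circ$ with the following properties.
\begin{enumerate}
\item For every stably torsion $M \in \sD_Y$,
$$
\varphi(M) = s_+(M,N) - \lambda(M,N) \quad \text{and} \quad \varphi(M[1]) = \lambda(M,N) - s_-(M,N).
$$
\item For every exact triangle $X' \to X \to X'' \xra{w} X'[1]$ in $\sS^\circ$, the number $\varphi(X') - \varphi(X) + \varphi(X'')$ is the length of the image of
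$$
w_*: \Hom_\sS(N^*, X'') \to \Hom_\sS(N^*, X'[1]).
$$
\end{enumerate}
\end{prop}

\begin{proof}
For stably torsion $X \in \sD_Y$, put $\rho(X) = s_+(X,N) - \lambda(X,N)$. This is additive on direct sums. Consider an exact triangle $X' \to X \to X'' \xra{w} X'[1]$ of stably torsion objects of $\sD_Y$. The pairing $\lambda$ is additive on it. Truncating the long exact sequence of Tor modules in degree $2j$, for $j \gg 0$, therefore gives
\begin{equation} \label{Edefect}
\rho(X') - \rho(X) + \rho(X'') = \len \im \Tor^R_{2j+1}(w, N).
\end{equation}

If $X''$ is perfect, the right side is zero, and $\rho(X'') = 0$ by Proposition \ref{proplambda}(2). So $\rho(X') = \rho(X)$. By Lemma \ref{lemsupp}(1), it follows that $\rho(X)$ depends only on the isomorphism class of $X$ in $\sS$.

Now let $X \in \sS^\circ$. By Lemma \ref{lemsupp}(2), there are an integer $m \geq 1$ and an object $\tilde X \in \sD_Y$ with $\tilde X \cong X^{\oplus m}$ in $\sS$. Set
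$$
\varphi(X) = \rho(\tilde X)/m.
$$
If $(m', \tilde X')$ is another choice, then $\tilde X^{\oplus m'} \cong (\tilde X')^{\oplus m}$ in $\sS$. Thus $\varphi$ is well defined. It is additive on direct sums, and it satisfies (1).

It remains to prove (2), which implies subadditivity. Both sides of (2) are multiplied by $m$ if the triangle is replaced by the direct sum of $m$ copies of itself. By Lemma \ref{lemsupp}, we may therefore assume the triangle is the image of one in $\sD_Y$, so that \eqref{Edefect} applies. For $i \gg 0$ there is an isomorphism, natural in $X$,
$$
\Tor_i^R(X,N) \cong \Hom_\sS(N^*[i+1], X).
$$
Indeed, we may replace $N$ by an MCM module isomorphic to it in $\sS$, and then both sides are the $i$-th homology of the tensor product of $X$ with a complete resolution of $N$; see \cite{Buchweitz}. Take $i = 2j+1$ and use $N^*[2j+2] \cong N^*$.
\end{proof}

\subsection{Comparison with the ambient ring}
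The next Lemma adds error terms to the calculation for Cohen-Macaulay modules described in the Overview.

\begin{lem} \label{lemambient}
Let $M$ be a module supported in $Y$, and set $\eta = \sum_{i \geq 2} \len \Tor_i^Q(M,N)$. Then
$$
s_+(M,N) \geq \len(M \otimes_R N) - (n+2)^2 \eta \qquad \text{and} \qquad s_-(M,N) \geq -(n+2)^2 \eta.
$$
\end{lem}

\begin{proof}
Let $t_i$ and $h_i$ be the lengths of $\Tor_i^R(M,N)$ and $\Tor_i^Q(M,N)$. Since $\chi^Q(M,N) = \theta^R(M,N) = 0$, we have $|h_0 - h_1| \leq \eta$. Also $t_0 = h_0$. The exact sequence
$$
\Tor_2^Q \to \Tor_2^R \to \Tor_0^R \to \Tor_1^Q \to \Tor_1^R \to 0
$$
gives $t_1 \leq h_1$ and $0 \leq t_2 - t_0 + h_1 - t_1 \leq h_2$. Hence
$$
t_0 - t_1 \geq -\eta \qquad \text{and} \qquad |t_2 - t_1| \leq 2\eta.
$$
For $i \geq 3$, the sequence \eqref{ELES} gives $-h_{i-1} \leq t_i - t_{i-2} \leq h_i$, and so $|t_i - t_{i-2}| \leq \eta$. It follows that $|t_i - t_1| \leq i\eta$ for all $i \geq 1$.

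Consequently, for $j \leq n+1$, the sum $s_j(M,N)$ differs by at most $\binom{n+2}{2}\eta$ from $t_0$ if $j$ is even, and from $t_0 - t_1$ if $j$ is odd. Now apply \eqref{Estable}.
\end{proof}

\section{Subadditive functions} \label{sec:sub}

From here on we work under the following hypotheses.

\begin{assumptions} \label{ass}
\begin{enumerate}
\item $k$ is an algebraically closed field whose characteristic is not $2$, $3$ or $5$.
\item $R = Q/f$ is the ring \eqref{ER} of dimension $n$ attached to a square-free polynomial $g$.
\item Either $n$ is odd, or $R$ is a simple singularity.
\end{enumerate}
\end{assumptions}

This section is devoted to the proof of:

\begin{thm} \label{thmsub}
Under Assumptions \ref{ass}, every subadditive function $\varphi$ on $\sS^\circ$ is non-negative. If $R$ is a simple singularity, there is a constant $c > 0$, depending only on $R$, such that
\begin{equation} \label{Egap}
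\varphi(X) \leq c \, \varphi(X[1])
\end{equation}
for all subadditive functions $\varphi$ and all $X \in \sS^\circ$.
\end{thm}

The statement involves only the triangulated category $\sS$. By Kn\"orrer periodicity \cite{Knorrer} (see also \cite{LW}), adding two squares in new variables does not change this category. So $\sS$ is equivalent to the singularity category of $k[[x,y,z]]/(g+z^2)$ if $n$ is even, and to that of $k[[x,y]]/(g)$ if $n$ is odd.

\subsection{Even dimension}
Suppose $R$ is simple and $n$ is even. We use the description of the stable category of a rational double point, which is valid in all characteristics \cite{AR}; see also \cite{LW}. The category $\sS$ is Krull-Schmidt. Its indecomposable objects $X_1, \dots, X_r$ correspond to the vertices of the Dynkin diagram, and its Auslander-Reiten triangles have the form
\begin{equation} \label{EAR}
X_i \to \bigoplus_{\text{$j$ adjacent to $i$}} X_j \to X_i \xra{w_i} X_i[1].
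\end{equation}
Recall that a morphism $W \to X_i$ has non-zero composite with $w_i$ if and only if it is a split epimorphism. These triangles have been used in a related way to study degenerations of MCM modules, by Hiramatsu-Yoshino \cite{HY} and Hiramatsu \cite{Hiramatsu}.

\begin{prop} \label{propeven}
If $R$ is simple and $n$ is even, then $\sS^\circ = \sS$ and Theorem \ref{thmsub} holds. Moreover, the pairing $\lambda$ of Definition \ref{deflambda} is given by \eqref{Eformula}.
\end{prop}

\begin{proof}
The triangles \eqref{EAR} give $\sum_j C_{ij}[X_j] = 0$ in $K_0(\sS)$ for each $i$. Since $\det C \neq 0$, each $[X_j]$ is torsion. Thus $\sS^\circ = \sS$.

Let $\varphi$ be subadditive, and let $v \in \Q^r$ be the vector with entries $\varphi(X_i)$. Subadditivity on \eqref{EAR} says that the vector $Cv$ has non-negative entries. All entries of the inverse of the Cartan matrix of a connected Dynkin diagram are strictly positive. Let $c$ be the ratio of the largest entry of $C^{-1}$ to the smallest. From $v = C^{-1}(Cv)$ we obtain
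$$
0 \leq v_i \leq c\, v_j \quad \text{for all $i$ and $j$.}
$$
Since $X_i[1]$ is again indecomposable, this proves Theorem \ref{thmsub} for indecomposable objects. The general case follows by additivity.

Finally, let $M$ and $N$ be non-zero modules with $M \otimes_R N$ of finite length, and take $\varphi = \varphi_{\Supp M, N}$. By Proposition \ref{propphi}(2), $(Cv)_i$ is the length of the quotient of $\Hom_\sS(N^*, X_i)$ by the submodule of morphisms that are not split epimorphisms. Since $k$ is algebraically closed, this length is the multiplicity of $X_i$ in $N^*$. So $v = C^{-1}\mu(N^*)$, and
$$
s_+(M,N) - \lambda(M,N) = \varphi(M) = \mu(M)^{\mathrm{T}} \, C^{-1}\mu(N^*).
$$
By \eqref{Estable}, $s_+(M,N) = s_n(M,N)$.
\end{proof}

\subsection{Odd dimension}
Let $A = k[[x,y]]/(g)$, with $g$ any square-free polynomial in $(x,y)^2$. The part played above by Auslander-Reiten triangles is played here by the following result.

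\begin{thm}[Rego] \cite{Rego} \label{thmRego}
Let $\Gamma$ be an integral projective curve lying on a smooth surface over an algebraically closed field. For all $r, m \geq 1$, the Quot scheme parametrizing quotients of $\cO_\Gamma^{\, r}$ of length $m$ is irreducible.
\end{thm}

We use it to move a module of finite length off the singular point. The passage from such a family to isomorphisms in the singularity category is modeled on Yoshino's treatment of stable degenerations \cite{Yoshino}.

\begin{lem} \label{lemfamily}
Let $L$ be an $A$-module of finite length. There are $A$-modules $L = L_1, L_2, L_3, \dots$ of finite length, exact sequences
\begin{equation} \label{ELj}
0 \to L_j \to L_{j+1} \to L \to 0,
\end{equation}
and an integer $a \geq 1$ such that $L_a \cong L_{a+1} \cong L_a[1]$ in $\sS(A)$.
\end{lem}

\begin{proof}
We may assume $L \neq 0$. For $d \gg 0$, put $g' = g + x^d + y^{d+1}$. By finite determinacy \cite{BGM}, we have $A \cong k[[x,y]]/(g')$. If $x$ and $y$ are given weights $d+1$ and $d$, the top-degree part of $g'$ is the irreducible polynomial $x^d + y^{d+1}$, and so $g'$ is irreducible. Thus $A$ is the complete local ring of an integral projective plane curve $\Gamma$ at a point.

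Choose a surjection $\cO_\Gamma^{\, r} \to L$. In the Quot scheme, the quotients supported in the smooth locus of $\Gamma$ form a non-empty open set, and this set is dense by Theorem \ref{thmRego}. So there is a morphism from $\Spec k[[\tau]]$ to the Quot scheme that sends the closed point to $L$ and the generic point into this open set.

The resulting family is a module $\cL$ over the hypersurface $B = A[[\tau]]$. It is finite and free over $k[[\tau]]$, and $\cL/\tau\cL = L$. Its support meets $V(x,y)$, the singular locus of $B$, only at the closed point $\fn$. Set $L_j = \cL/\tau^j\cL$. Multiplication by $\tau$ gives the sequences \eqref{ELj}.

Since $\cL$ is perfect on the punctured spectrum of $B$, some power $\tau^a$ with $a \geq 1$ annihilates $\End_{\sS(B)}(\cL)$. Therefore $L_j \cong \cL \oplus \cL[1]$ in $\sS(B)$ for all $j \geq a$. As $\cL[2] \cong \cL$, we get
$$
L_a \cong L_{a+1} \cong L_a[1] \quad \text{in $\sS(B)$.}
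$$

By Lemma \ref{lemsupp}(1), these isomorphisms are given by roofs in $\sD_{\{\fn\}}(B)$ with perfect cones. Restriction of scalars takes $\sD_{\{\fn\}}(B)$ into $\sD(A)$, because homology of finite length over $B$ has finite length over $A$. It takes objects of $\sP_{\{\fn\}}(B)$ to perfect complexes, because $B$ is flat over $A$. So the isomorphisms also hold in $\sS(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsub} for odd $n$]
We may work in $\sS(A)$. Modules of finite length are stably torsion, since $[A/z] = 0$ in $G_0(A)$ for any parameter $z$.

Conversely, we claim every $X \in \sS(A)^\circ$ is isomorphic to a module of finite length. Represent $X[-1]$ by an MCM module $W$. A multiple of $[W]$ lies in $\Z[A]$, and so $W$ has the same rank $r$ at all minimal primes of the reduced ring $A$. Hence $W$ embeds in $A^r$ with cokernel $L$ of finite length, and $L \cong W[1] \cong X$.

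Let $\varphi$ be a subadditive function on $\sS(A)^\circ$, and apply Lemma \ref{lemfamily} to $L$. From \eqref{ELj} with $j = a$ we get
$$
\varphi(L_a) = \varphi(L_{a+1}) \leq \varphi(L_a) + \varphi(L).
$$
Thus $\varphi(X) = \varphi(L) \geq 0$, which is the first assertion.

The sequences \eqref{ELj} also give $\varphi(L_a) \leq a\,\varphi(L)$. Rotating \eqref{ELj} yields an exact triangle whose first three terms are $L_{a+1}[1]$, $L[1]$ and $L_a[2]$. The first and third of these are isomorphic to $L_a$. Hence
\begin{equation} \label{Eone}
\varphi(X[1]) \leq 2\varphi(L_a) \leq 2a\, \varphi(X).
\end{equation}
The integer $a$ depends on $X$ but not on $\varphi$.

Now suppose $g$ is simple. Then $A$ has only finitely many indecomposable MCM modules \cite{LW}, and so the isomorphism classes in $\sS(A)$ form a free commutative monoid $\N^s$ under direct sum. The stably torsion classes are the intersection of $\N^s$ with a subgroup of $\Z^s$. By Gordan's Lemma, they form a finitely generated monoid.

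Let $c$ be the largest of the constants $2a$ attached to a finite set of generators. By additivity, $\varphi(X[1]) \leq c\,\varphi(X)$ for all $X \in \sS(A)^\circ$. Replacing $X$ by $X[1]$ gives \eqref{Egap}.
\end{proof}

\begin{rem} \label{remgap}
In odd dimension, finite representation type is used only to make the constant in \eqref{Eone} independent of $X$. For any plane curve that admits a uniform constant, the argument of the next section gives strict positivity. We do not know whether all reduced plane curves do.
\end{rem}

\section{Positivity in characteristic $p$} \label{sec:frob}

Our main result is the following.

\begin{thm} \label{MainThm}
Under Assumptions \ref{ass}, let $M$ and $N$ be non-zero, stably torsion $R$-modules such that $M \otimes_R N$ has finite length. Then:
\begin{enumerate}
\item $\dim M + \dim N \leq n$.
\item If $\dim M + \dim N < n$, then $\lambda(M,N) = 0$.
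\item If $\dim M + \dim N = n$, then $\lambda(M,N) \geq 0$. If, in addition, $R$ is a simple singularity, then $\lambda(M,N) > 0$.
\end{enumerate}
\end{thm}

Part (1) follows from \eqref{Etheta0} and \eqref{EHochster}, and part (2) from Proposition \ref{proplambda}(3). In this section we prove (3) when $k$ has characteristic $p > 0$.

Assume $\dim M + \dim N = n$, and put $Y = \Supp M$ and $Z = \Supp N$. The Frobenius endomorphism $F$ of $R$ is finite. For $q = p^e$, set
$$
M_e = F^e_*M \qquad \text{and} \qquad N_e = F^e_*N.
$$
These modules have supports $Y$ and $Z$.

\begin{lem} \label{lemscale}
The modules $M_e$ and $N_e$ are stably torsion, and
$$
\lambda(M_e, N_e) = q^n \lambda(M,N).
$$
\end{lem}

\begin{proof}
The $R$-module $F_*(Q/f^p) = F_*Q \otimes_Q R$ is free of rank $p^{n+1}$, and it has a filtration with $p$ factors isomorphic to $F_*R$. So $p[F_*R] = p^{n+1}[R]$ in $G_0(R)$. Hence $F_*$ induces an endomorphism of $K_0(\sS)_\Q = G_0(R)_\Q/\Q[R]$, and the first assertion follows.

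Let $d = \dim M$. If $\fp \in Y$ and $\dim R/\fp = d$, then $[\kappa(\fp) : \kappa(\fp)^q] = q^d$. Thus the length of $(M_e)_\fp$ is $q^d$ times that of $M_\fp$. Using prime filtrations, we see that $[M_e] - q^d[M]$ is either zero or the image of a class in $G_0(Y')$, for a closed subset $Y' \subset Y$ of dimension less than $d$. That class lies in $G^\circ(Y')$, and so it pairs to zero with $G^\circ(Z)$ by Proposition \ref{proplambda}(3). Therefore $\lambda(M_e, N_e) = q^d\lambda(M, N_e)$. In the same way, $\lambda(M, N_e) = q^{n-d}\lambda(M,N)$.
\end{proof}

The next estimate is a form of the lim Cohen-Macaulay property of Frobenius push-forwards \cite[5.4]{BHM}. We include a direct proof.

\begin{lem} \label{lemlim}
As $e \to \infty$,
$$
\sum_{i \geq 2} \len \Tor_i^Q(M_e, N_e) = O(q^{n-1}) \quad \text{and} \quad \liminf \frac{\len(M_e \otimes_R N_e)}{q^n} > 0.
$$
\end{lem}

\begin{proof}
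Let $T = M \,\widehat\otimes_k\, N$, a module of dimension $n$ over $Q \,\widehat\otimes_k\, Q$. Let $\delta_0, \dots, \delta_n$ be the differences of corresponding variables in this ring. Since $k$ is perfect, $M_e \,\widehat\otimes_k\, N_e \cong F_*^eT$. By reduction to the diagonal \cite[Chapter V]{Serre}, the length of $\Tor_i^Q(M_e,N_e)$ equals that of the Koszul homology module
$$
H_i(\delta_0^q, \dots, \delta_n^q; T).
$$
For $i = 0$, this module surjects onto the quotient of $T$ by the $q$-th power of the maximal ideal. Since $\dim T = n$, this proves the second assertion.

An invertible $k$-linear change of the $\delta_i$ induces one of the $\delta_i^q$, and so does not affect Koszul homology. Since $k$ is infinite, we may therefore assume that $\delta_1, \dots, \delta_n$ is a system of parameters for $T$. By the long exact sequence for adjoining $\delta_0^q$, it suffices to show
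$$
\len H_j(\delta_1^q, \dots, \delta_n^q; T) = O(q^{n-1}) \quad \text{for $j \geq 1$.}
$$

The module $T$ is finite over the power series ring $k[[\delta_1, \dots, \delta_n]]$. Let $T'$ be its quotient by a free submodule of maximal rank. For $j \geq 1$, the $j$-th Koszul homology of $T$ on $\delta_1^q, \dots, \delta_n^q$ injects into that of $T'$. Since $\dim T' < n$, a further linear change makes $T'/(\delta_1, \dots, \delta_{n-1})T'$ have finite length.

In the derived category, the Koszul complex on $\delta_1^q, \dots, \delta_{n-1}^q$ is an iterated extension of $q^{n-1}$ copies of the Koszul complex on $\delta_1, \dots, \delta_{n-1}$. So its total homology with coefficients in $T'$ has length $O(q^{n-1})$. Adjoining $\delta_n^q$ at most doubles this length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}(3) in characteristic $p$]
Lemmas \ref{lemambient} and \ref{lemlim} give
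$$
s_+(M_e,N_e) \geq \len(M_e \otimes_R N_e) - O(q^{n-1}) \quad \text{and} \quad s_-(M_e,N_e) \geq -O(q^{n-1}).
$$
Let $\varphi_e = \varphi_{Y,N_e}$ be the subadditive function of Proposition \ref{propphi}. By Lemma \ref{lemscale},
$$
\begin{aligned}
\varphi_e(M_e) &= s_+(M_e,N_e) - q^n\lambda(M,N), \\
\varphi_e(M_e[1]) &= q^n\lambda(M,N) - s_-(M_e,N_e).
\end{aligned}
$$
By Theorem \ref{thmsub}, $\varphi_e(M_e[1]) \geq 0$. Hence $q^n\lambda(M,N) \geq -O(q^{n-1})$, and so $\lambda(M,N) \geq 0$.

If $R$ is simple, we also have $\varphi_e(M_e) \leq c\,\varphi_e(M_e[1])$, with $c$ independent of $e$. Rearranging gives
$$
\begin{aligned}
(1+c)\, q^n \lambda(M,N) &\geq s_+(M_e,N_e) + c\, s_-(M_e,N_e) \\
&\geq \len(M_e \otimes_R N_e) - O(q^{n-1}).
\end{aligned}
$$
Dividing by $q^n$ and using Lemma \ref{lemlim}, we conclude that $\lambda(M,N) > 0$.
\end{proof}

\section{Characteristic zero and the proofs of the main results} \label{sec:zero}

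\subsection{Reduction to characteristic $p$}
We use the following consequence of Artin approximation.

\begin{thm}[Aschenbrenner-Schoutens] \cite{AS} \label{thmAS}
Let $k$ be a field of characteristic zero and $\mathbf{x}$ a finite set of variables. There are a family of algebraically closed fields $k_w$ of positive characteristic, an ultrafilter on its index set, and an embedding of $k$ in the ultraproduct of the $k_w$, with the following property. If $Q_\infty$ is the ultraproduct of the rings $Q_w = k_w[[\mathbf{x}]]$, then the induced map $k[\mathbf{x}] \to Q_\infty$ extends to a faithfully flat ring map $k[[\mathbf{x}]] \to Q_\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{MainThm}(3) in characteristic zero]
Apply Theorem \ref{thmAS} to $Q$. Each assertion about $w$ below is meant to hold for all $w$ in some member of the ultrafilter. Only finitely many such assertions will be needed.

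The characteristic of $k_w$ is greater than $5$. The polynomial $g$ determines polynomials $g_w \in (x,y)^2 \subset k_w[x,y]$ of the same degree. These are square-free, since $g$ remains square-free over every extension field of $k$. If $g$ is one of the simple normal forms, then $g_w$ is the same normal form. So the corresponding rings $R_w = Q_w/f_w$ satisfy Assumptions \ref{ass}.

Given a $Q$-module $L$, choose a presentation matrix and represent its image over $Q_\infty$ by matrices over the $Q_w$. Their cokernels $L_w$ have ultraproduct $L \otimes_Q Q_\infty$. Homomorphisms are treated in the same way. By faithful flatness and \L o\'s's Theorem, the passage from $L$ to $L_w$ has the following properties.
\begin{itemize}
\item It preserves any given exact sequence, and hence the homology of any given bounded complex.
\item If an element $h \in Q$ annihilates $L$, then $h_w$ annihilates $L_w$.
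\item It sends non-zero modules to non-zero modules, and it sends $k$ to $k_w$. In particular, it preserves the length of a module of finite length.
\item It preserves dimension. Indeed, the codimension of $L$ is the least $i$ with $\Ext^i_Q(L,Q) \neq 0$, and these modules are the homology of the dual of a finite free resolution.
\end{itemize}

Let $I$ be the annihilator of $N$ and let $Z = V(I)$. Since $M$ and $N$ are stably torsion, Lemma \ref{lemsupp} provides integers $m \geq 1$ and $m'$, and a bounded complex $P$ of finite free $R$-modules supported in $Z$, such that
$$
m[M] = m'[R] \text{ in } G_0(R) \qquad \text{and} \qquad m[N] = \sum_i (-1)^i[H_i(P)] \text{ in } G_0(Z).
$$
By definition, $m\lambda(M,N) = \chi(M \otimes_R P)$.

Each of the two displayed relations is a formal consequence of finitely many short exact sequences. For the second, the modules involved are annihilated by a power of $I$. So both relations hold for $M_w$, $N_w$ and $P_w$ over $R_w$, with $Z$ replaced by $Z_w = V(I_w)$. The support of $M_w$ meets $Z_w$ only at the closed point, because $M/IM$ has finite length. Thus $M_w$ and $N_w$ are non-zero, stably torsion modules of the same dimensions as $M$ and $N$, and
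$$
m\lambda(M_w,N_w) = \chi(M_w \otimes_{R_w} P_w) = \chi(M \otimes_R P) = m\lambda(M,N).
$$
The result now follows from the case of positive characteristic.
\end{proof}

\subsection{The results of the Introduction}

\begin{proof}[Proof of Theorems \ref{introthm} and \ref{introthm3}]
Modules of finite projective dimension are stably torsion. If $R$ is simple of even dimension, then all modules are, by Proposition \ref{propeven}. In each case $\chi^R(M,N) = \lambda(M,N)$ by Proposition \ref{proplambda}(2), and Theorem \ref{MainThm} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introthm2}]
By Proposition \ref{propeven}, all modules are stably torsion and \eqref{Eformula} agrees with Definition \ref{deflambda}. Part (1) follows from Proposition \ref{proplambda}. Part (2) is the statement that $\varphi(M) \geq 0$ and $\varphi(M[1]) \geq 0$ for the function $\varphi$ of Proposition \ref{propphi}, in view of \eqref{Estable}; this holds by Theorem \ref{thmsub}. Part (3) is Theorem \ref{MainThm}.
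\end{proof}

For Corollary \ref{introcor} we need to know that a non-zero value of $\theta$ produces a counterexample to (S2). This connection was studied by Dao and Kurano \cite{DK}. We derive it from Walker's description of $\theta$ in terms of $K$-theory.

\begin{proof}[Proof of Corollary \ref{introcor}]
Assume (3). If $n$ is even, then (1) is Theorem \ref{introthm}(2). If $n$ is odd, then $A = k[[x,y]]/(g)$ is a one-dimensional domain. So $G_0(A)$ is generated by $[A]$ and the torsion class $[k]$, and $K_0(\sS) \cong K_0(\sS(A))$ is torsion. Thus every $R$-module is stably torsion, and (1) follows from Theorem \ref{MainThm}.

Next suppose (2) fails, say $\theta^R(M,N) \neq 0$. We may assume $M$ is MCM. Since $n \geq 2$, the ring $R$ is normal and hence a domain. As $\theta^R(M,R) = 0$, a prime filtration of $N$ allows us to assume $\dim N < n$.

Let $U$ be the punctured spectrum of $R$, a regular scheme. Walker \cite[\S 4]{Walker} constructs from a matrix factorization of $M$ a class $\gamma \in K_1(U)$ such that, up to sign, $\theta^R(M,N)$ is the image of $\gamma \cap [N|_U]$ under the boundary map $G_1(U) \to G_0(k) = \Z$. Let $\partial\gamma \in K_0(\sP_{\{\fm\}})$ be the boundary of $\gamma$ in the localization sequence for perfect complexes \cite{TT}. The derived tensor product with $N$ maps that sequence to the localization sequence in $G$-theory. Hence
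$$
\chi(\partial\gamma, N) = \pm\theta^R(M,N) \neq 0.
$$
Since $R$ is Cohen-Macaulay, $K_0(\sP_{\{\fm\}})$ is generated by modules of finite length and finite projective dimension \cite{RS}. One such module $L$ has $\chi^R(L,N) \neq 0$, although $\dim L + \dim N < n$. So (1) fails.

Finally, suppose (3) fails. Then $n = 2m+1$, and $g = g_1g_2$ for coprime non-units $g_1, g_2 \in k[[x,y]]$. After a change of variables, $f = g_1g_2 + \sum_{i=1}^m u_iv_i$. The $R$-modules
$$
Q/(g_1, u_1, \dots, u_m) \qquad \text{and} \qquad Q/(g_2, v_1, \dots, v_m)
$$
have a tensor product of finite length, and their dimensions add up to $n+1$. By \eqref{EHochster}, $\theta^R$ does not vanish on this pair. So (2) fails.
\end{proof}

\end{document}
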